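\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\BSTOP}{\mathrm{BSTOP}}
\newcommand{\BSPL}{\mathrm{BSPL}}
\newcommand{\BSG}{\mathrm{BSG}}
\newcommand{\KO}{\mathit{KO}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\hG}{\hat\Gamma}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\id}{id}

\title{Polynomial-time recognition of smoothable manifolds\\ in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
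We show that, in every fixed dimension, one can decide in deterministic polynomial time whether a closed combinatorial manifold is homeomorphic to a smooth manifold. No assumption is made on the fundamental group. More generally, for orientable manifolds, we compute in polynomial time every characteristic class of the stable topological normal bundle that takes values in a simply connected space with finite homotopy groups.

The algorithm compares the input with a second manifold, which maps to it by a degree one normal map. The second manifold may be very large and is never constructed. It is represented by an element in a homotopy group of a Thom space, and it is queried by means of the polynomial-time homology of \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek, and Wagner. The difference between the two normal bundles is then recovered from signatures and Gauss sums of polynomially many small test manifolds.
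\end{abstract}

\section{Introduction}

A triangulation describes a manifold by finitely many bits, and it is an old problem to extract the invariants of the tangent bundle from these bits. Here we deal with the invariant that tells whether the manifold can be made smooth. The input is a closed \emph{combinatorial manifold},\footnote{This is a finite simplicial complex in which the link of each vertex is piecewise linearly (PL) homeomorphic to the boundary of a simplex.} and its size is the number of simplices.

\heading{Deciding smoothability. }
All combinatorial manifolds of dimension at most $7$ admit a smooth structure. Kervaire \cite{Kervaire} found one of dimension $10$ that is not homeomorphic to any smooth manifold, and there are such examples already in dimension~$8$ \cite{EellsKuiper}. Smoothing theory \cite{KS} reduces the question, for a manifold $M$, to the vanishing of an element $\theta(M)$ of the finite Abelian group $[M,B(\TOP/O)]$. This group is assembled mainly from the cohomology of $M$ with coefficients in the groups of exotic spheres, and it can be computed in polynomial time by the algorithms of \v{C}adek et al.\ \cite{allmaps,polypost}.

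The difficulty is to find the element, and there are two obstacles. First, $\theta(M)$ is not a homotopy invariant. For example, surgery on a generator of $\pi_8(G/\PL)$ yields a non-smoothable manifold homotopy equivalent to $S^8\times S^3$. Second, the direct way of describing the tangent bundle begins by identifying each link with a standard sphere. By Novikov's theorem on the unrecognizability of spheres \cite{VKF}, the size of such an identification has no computable bound once the links have dimension at least~$5$. Nevertheless, we prove the following.

\begin{theorem}\label{t:smooth}
Let $n$ be fixed. Given a closed combinatorial $n$-manifold $M$, one can decide in deterministic polynomial time whether $M$ is homeomorphic to a smooth manifold.
\end{theorem}

That $M$ is a combinatorial manifold is a promise. The algorithm neither checks it nor needs a certificate for it.

\heading{Computing characteristic classes. }
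Theorem~\ref{t:smooth} comes from a more general result. Let $\nu_M\colon M\to\BSTOP$ classify the stable topological normal bundle of an orientable manifold~$M$.

\begin{theorem}\label{t:char}
Let us fix $n\ge5$, a simply connected Kan simplicial set $C$ with finitely many simplices in each dimension, and a map $\chi\colon\BSTOP\to C$. Given a closed orientable combinatorial $n$-manifold $M$, one can compute in deterministic polynomial time a simplicial map $M\to C$ homotopic to $\chi\circ\nu_M$.
\end{theorem}

Every simply connected space with finite homotopy groups has such a model~$C$. With $C=K(\Z/m,i)$, the theorem computes any fixed characteristic class with coefficients in $\Z/m$. This includes the exotic classes studied in \cite{BMM}, which have no counterpart for vector bundles. Generalized cohomology theories with finite coefficient groups are covered as well, and they are what smoothability requires.

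\heading{Remark: the scope of the results. }
The degree of the polynomials depends on $n$. The algorithms use finitely many tables that depend only on $n$ and $\chi$; we prove that these tables exist, but we do not construct them, and we make no claim of practicality. One may also ask for a smooth structure compatible with the given PL structure. The answer is the same when $H^3(M;\Z/2)=0$, since then the PL structure is unique \cite{KS}, but we do not settle this variant in general.

\heading{Earlier work. }
The Stiefel--Whitney classes are given by a simple formula in the barycentric subdivision \cite{HT}. For the rational Pontryagin classes there is a long line of work, including Gabrielov, Gelfand, and Losik \cite{GGL}, Levitt and Rourke \cite{LR}, Gelfand and MacPherson \cite{GM}, Gaifullin \cite{Gai04,Gai08}, and Gaifullin and Gorodkov \cite{GG}; see \cite{Gai09} for a comparison. These classes do not determine $\theta(M)$. For instance, they are all trivial for Kervaire's manifold.

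On the algorithmic side, the homeomorphism problem is unsolvable in dimensions $n\ge4$ (see \cite{FHK} for a recent account). Nabutovsky and Weinberger \cite{NW} showed that it is solvable for simply connected manifolds of dimension at least $5$, with no bound on the running time. The polynomial-time algorithms of \cite{allmaps,polypost} concern homotopy invariants. We are not aware of any earlier bound on the complexity of smoothability in a dimension $n\ge8$.

\heading{Methods. }
The main tool is the idea of \cite{polypost}: an infinite simplicial set can serve as an intermediate object of a polynomial-time computation, provided that it is given by black boxes together with \emph{polynomial-time homology}. We apply it to Thom spaces, in three steps.

First, we find a PL bundle $\xi$ over $M$ and a degree one element in a homotopy group of its Thom space. This element encodes a manifold $M'$, with normal bundle pulled back from $\xi$, and a map $M'\to M$. We cannot afford to write $M'$ down, but we can compute its bordism invariants.

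Second, we measure how $M'$ differs from $M$, by computing the surgery obstructions of $M'\to M$ over a family of test manifolds. Each obstruction is a difference of two numbers. One is a bordism invariant of $M'$. The other is a signature or a Gauss sum of a manifold of polynomial size, and this is where the triangulation of $M$, as opposed to its homotopy type, enters.

Third, we solve a system of linear congruences to find the correction that turns $\xi$ into $\nu_M$, as far as $\chi$ can see.

The topology involved is classical. That surgery obstructions over test manifolds determine a normal map is Sullivan's characteristic variety theorem \cite{Sul,MS}. The quadratic functions are due to Brown \cite{Brown72} and to Brumfiel and Morgan \cite{BM73}. Our cochain version of the latter is close to constructions in \cite{HS,BM18}. The passage to a finite quotient in Section~\ref{s:finite} is a form of profinite completion, and Manin \cite{Manin} used a related device to prove decidability results. What is new is that this information can be obtained in polynomial time without constructing either a normal map or a trivialization of any link.

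\section{Preliminaries}

From now on $n\ge5$ and $\chi$ are fixed, and an object is called \emph{fixed} if it depends only on them. Up to Section~\ref{s:smooth}, $M$ is a closed, connected, orientable combinatorial $n$-manifold. We order its vertices, so that it becomes a simplicial set.

\subsection{Polynomial-time homology}

Consider a family of possibly infinite simplicial sets, indexed by the inputs. It has \emph{polynomial-time homology} if, in each fixed dimension, the face and degeneracy operators can be evaluated in polynomial time, and the normalized chain complex is linked to a \emph{small complex} by chain homotopy equivalences whose maps and homotopies can be evaluated in polynomial time. The small complex is one that can be written down in polynomial time. See \cite[Section~2]{polypost} for the full definition. Finite simplicial sets have polynomial-time homology.

We write $K(\pi,i)$ and $E(\pi,i)$ for the standard simplicial sets such that maps into them are, respectively, normalized $i$-cocycles and $i$-cochains with values in $\pi$. We need the following facts.

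\begin{enumerate}
\item[(H1)] Polynomial-time homology is preserved by products of two factors and by algebraic mapping cones of polynomial-time chain maps \cite[Sections 3.1 and 3.3]{polypost}. Hence it is preserved by simplicial mapping cylinders, mapping cones, and quotients.\footnote{Let $A\subseteq X$, with membership decidable in polynomial time. The cone of $C_*(A)\to C_*(X)$ reduces to $C_*(X,A)$. Conversely, $C_*(X)$ is the cone of the component of the differential that goes from $C_*(X,A)$ to $C_*(A)$.}
\item[(H2)] $K(\pi,i)$ has polynomial-time homology. If $X$ has it and $X\to K(\pi,i+1)$ is a polynomial-time map, $i\ge1$, then so does the pullback of $\delta\colon E(\pi,i)\to K(\pi,i+1)$ to $X$ \cite[Theorem~3.16 and Corollary~3.18]{polypost}.
\item[(H3)] Let $T$ be simply connected with polynomial-time homology, and let $j$ be fixed. The groups $\pi_i=\pi_i(T)$, $i\le j$, can be computed in polynomial time. The Postnikov stage $P_j\subseteq\prod_{i\le j}E(\pi_i,i)$ is an iterated pullback as in (H2), and the map $T\to P_j$ is polynomial-time \cite[Theorem~4.1]{polypost}.
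\item[(H4)] Let $P$ be the Postnikov stage $P_{2k-2}$ of a fixed $(k-1)$-connected finite complex, and let $X$ be a finite simplicial set of bounded dimension. In polynomial time one can compute a presentation of the Abelian group $[X,P]$, with generators given as simplicial maps, and express any given simplicial map $X\to P$ in these generators \cite{allmaps}, \cite[Section~5]{polypost}.
\end{enumerate}

\subsection{Normal maps and surgery obstructions}\label{s:surgery}

General references are \cite{Browder,MM,Ranicki}. The spaces $\BSPL$, $\BSTOP$, and $\BSG$ classify stable oriented PL bundles, topological bundles, and spherical fibrations. They are infinite loop spaces under Whitney sum. Their homotopy groups are finitely generated, and those of $\BSG$ are finite. We represent stable bundles by bundles of rank $b:=2n+5$.

\begin{enumerate}
\item[(S1)] Let $U$ be a compact, connected, orientable PL $n$-manifold, and let $\alpha$ be an oriented spherical fibration over $U$, with Thom space $T(\alpha)$. Then $\alpha$ is equivalent to the normal fibration of $U$ if and only if the Hurewicz map from $\pi_{n+b}\bigl(T(\alpha)/T(\alpha|_{\partial U})\bigr)$ to $H_{n+b}\cong\Z$ is onto \cite{Spivak}, \cite[Chapter~I]{Browder}.
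\end{enumerate}

A \emph{normal map} is a degree one map $f\colon M'\to M$ of PL manifolds, together with a PL bundle $\xi$ over $M$ and a stable isomorphism $\nu_{M'}\cong f^*\xi$. Up to normal bordism, it is classified by its \emph{normal invariant} $d\in[M,G/\PL]$. We have $\xi=\nu_M+\jmath(d)$, where $\jmath$ is the usual map $G/\PL\to\BSPL$ with a suitable choice of sign. We also write $\jmath\colon G/\TOP\to\BSTOP$.

Taking the transverse preimage of a submanifold corresponds to restricting~$d$. If $M''\to M'$ has normal invariant $f^*e$, then the composition $M''\to M$ has normal invariant $d\oplus e$, the Whitney sum.

\heading{Tests. }
A \emph{$\Z/m$-manifold} is a compact oriented PL manifold $V$ whose boundary is identified with $m$ copies of a closed oriented manifold $\delta V$. Maps from $V$ and bundles over $V$ are required to agree on the copies. A \emph{test} is either a closed, possibly nonorientable, PL manifold of dimension $4k+2$, or a $\Z/m$-manifold of dimension $4k$. Its \emph{type} consists of the dimension and, in the second case, of~$m$.

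A normal map of tests has a simply connected surgery obstruction $\sigma$. In the first case it is the Kervaire invariant, in $\Z/2$. In the second case it lies in $\Z/m$, and if $\delta V'\to\delta V$ is an integral homology equivalence, then
\begin{equation}\label{e:sigma}
\sigma(V'\to V)=\tfrac18(\sign V'-\sign V)\bmod m.
\end{equation}
The obstruction is additive under composition of normal maps. For a test $V\to X$ and $a\in[X,G/\TOP]$, we write $\sigma(V,a)$ for the obstruction of the normal map classified by the restriction of $a$ to $V$. It is an additive bordism invariant of $V\to X$, and it does not change if $V$ is multiplied by $\mathbb{C}P^2$.

The space $G/\TOP$ has a second infinite loop structure, coming from surgery. We write it as $+$, and we denote the corresponding spectrum by $\mathbb L$. The obstruction $\sigma(V,a)$ is additive in $a$ for this structure. For a connected finite complex $X$, the following holds \cite{Sul,RS,MS,TW}; also see \cite{BMM} and \cite[Chapters 4 and 7]{MM}.

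\begin{enumerate}
\item[(S2)] There are classes $\kappa$ and $\ell$ on $G/\TOP$ that induce an isomorphism
\[
[X,G/\TOP]_{(2)}\cong\bigoplus_{i\ge1}H^{4i-2}(X;\Z/2)\oplus H^{4i}(X;\Z_{(2)}).
\]
For closed tests, $\sigma(V,a)=\langle v(V)^2a^*\kappa,[V]\rangle$, where $v$ is the total Wu class. If $a^*\kappa=0$, then for $\Z/2^r$-tests, $\sigma(V,a)=\langle\mathcal L(V)\,a^*\ell,[V]\rangle$, where $\mathcal L$ is a characteristic class with constant term~$1$.
\item[(S3)] There is an isomorphism $\Delta\colon[X,G/\TOP][\frac12]\to\widetilde{\KO}{}^0(X)[\frac12]$. For odd $m$, we have $\sigma(V,a)=\langle\Delta(a),[V]\rangle$, where $[V]\in\KO_0(X;\Z/m)$ is given by Sullivan's orientation. The pairing of $\KO^0(X;\Z/m)$ with $\KO_0(X;\Z/m)$ is perfect. On finite complexes, the natural map from oriented bordism with coefficients in $\Z/m$, in degrees divisible by $4$, to $\KO_0(\,\cdot\,;\Z/m)$ is onto, and the same holds for cobordism and $\KO$-cohomology.
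\end{enumerate}

The next lemma is the characteristic variety theorem modulo $m$. We include the proof because we need a bound on the dimensions that does not depend on~$M$.

\begin{lemma}\label{l:detect}
For every even $m$ there is a finite list of types, depending only on $n$ and $m$, with the following property. If $a\in[M,G/\TOP]$ satisfies $\sigma(V,a)=0$ for all tests $V\to M$ of the listed types, then $a$ is divisible by $m$. All moduli in the list divide $m$, and the tests with a modulus have dimension at least~$8$.
\end{lemma}

\begin{proof}
Write $m=2^rm_0$ with $m_0$ odd. We list the closed tests of dimension at most $n$, the $\Z/2^r$-tests of dimensions between $8$ and $n+4$, and the $\Z/m_0$-tests of one dimension $J$ chosen below.

Suppose that $a^*\kappa\ne0$. By Thom's theorem, its lowest nonzero component evaluates nontrivially on some closed manifold $V\to M$, and then $\sigma(V,a)\ne0$ by (S2). So $a^*\kappa=0$. Similarly, all classes in $H_*(M;\Z/2^r)$ are represented by $\Z/2^r$-manifolds, and the same argument gives $a^*\ell\equiv0\pmod{2^r}$. (A $4$-dimensional test is replaced by its product with $\mathbb{C}P^2$.) Thus $a$ is divisible by $2^r$ after localization at~$2$.

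Poincar\'e duality gives $\KO_0(M;\Z/m_0)\cong\KO^n(M;\Z/m_0)$. The space representing the right-hand side has finite homotopy groups, so the $n$-skeleton of its minimal Kan model is a finite complex. Every element of $\KO^n(M;\Z/m_0)$ is pulled back from the tautological class on this complex. By (S3), the tautological class lifts to a cobordism class of degree $n-J$, for some $J$ divisible by $4$. Multiplying by $\mathbb{C}P^2$, we may assume $J\ge8$. Hence every element of $\KO_0(M;\Z/m_0)$ is represented by a test of dimension $J$. By (S3), $\Delta(a)$ vanishes modulo $m_0$, and so $a$ is divisible by $m_0$ after inverting~$2$. Since $[M,G/\TOP]$ is finitely generated, the lemma follows.
\end{proof}

\section{A toolbox}

\subsection{Induced maps of homotopy groups}

We always identify $\pi_j(T)$ with the group computed in (H3), by means of the map $T\to P_j$. The algorithm in (H3) is taken deterministic, so that this identification is the same in all calls.

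\begin{lemma}\label{l:induced}
Let $u\colon T\to T'$ be a polynomial-time map of simply connected simplicial sets with polynomial-time homology. For fixed $j$, the matrix of $u_*\colon\pi_j(T)\to\pi_j(T')$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\varphi\colon T\to P_j$ and $\varphi'\colon T'\to P'_j$ be given by (H3). The chain complex of the pair $(\Cyl\varphi,T)$ has polynomial-time homology by (H1), and its homology vanishes in degrees at most $j+1$. In these degrees, the Smith normal form provides a contraction of the small complex. Transferring it back, we obtain a polynomial-time operator $h$ with $\partial h+h\partial=\id$ in degrees at most $j+1$.

We extend $\varphi'u$ over $\Cyl\varphi$ one stage at a time. Suppose that we have a polynomial-time extension into $P'_{i-1}$, $i\le j$, and let $z$ be the pullback of the next Postnikov class. We need an $i$-cochain $c$ with $\delta c=z$ and with prescribed values on $T$. Let $c_0$ have these values on $T$ and vanish elsewhere. Then $z-\delta c_0$ is a relative cocycle, and $c:=c_0+(z-\delta c_0)h$ is as required.

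Restricting the final extension, we get a polynomial-time map $P_j\to P'_j$. An element $a\in\pi_j(T)$ is represented by the $j$-simplex $(0,\ldots,0,a)$ of $P_j$, all of whose faces are at the basepoint. Its image has the same form, and the last coordinate of the image is $u_*(a)$.
\end{proof}

If $H_j(T)\cong\Z$, we can find in the small complex a cocycle realizing this isomorphism. Applying the lemma to the resulting map $T\to K(\Z,j)$, we compute the Hurewicz homomorphism.

\subsection{Finite models}\label{s:finite}

Let $E$ be a spectrum with finitely many nonzero homotopy groups, all of them finite. For large $a$, the space $\Omega^\infty\Sigma^aE$ has a model $P$ as in (H4), with one vertex and finitely many simplices in each dimension. Let $\Gamma$ be the simplicial set of pointed maps from $S^a=\Delta^a/\partial\Delta^a$ to $P$. It is a Kan model of $\Omega^\infty E$, again with finitely many simplices in each dimension. We call it the \emph{finite model} of~$E$. A spectrum with infinitely many nonzero homotopy groups, bounded below, is first truncated above degree $n+1$.

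Simplicial maps $M\to\Gamma$ are pointed simplicial maps $M_+\wedge S^a\to P$. So (H4) lets us compute with the group $E^0(M)=[M,\Gamma]$ in polynomial time. Its exponent divides the product of the orders of the homotopy groups of~$E$. Any fixed map from a finite model to a Kan simplicial set, such as the addition $\Gamma\times\Gamma\to\Gamma$, is given on a skeleton by a finite table. In particular, we can turn a linear combination of generators into a simplicial map.

Now let $E$ have finitely many nonzero homotopy groups, all finitely generated and in degrees at least~$2$. Choose a rational equivalence $\iota\colon H\to E$, where $H=\bigvee_i\Sigma^iH\Z^{r_i}$ is a finite wedge of Eilenberg--MacLane spectra. For $\mu\ge1$, let $\bar E_\mu$ be the cofiber of $\mu\iota$. It has finite homotopy groups.

\begin{lemma}\label{l:quotient}
Let $C'$ be a simply connected space with finitely many nonzero homotopy groups, all finite. Every map $\Omega^\infty E\to C'$ factors up to homotopy through $\Omega^\infty\bar E_\mu$, for all sufficiently divisible~$\mu$.
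\end{lemma}

\begin{proof}
We have fibrations $\Omega^\infty E\to\Omega^\infty\bar E_\mu\to\prod_iK(\Z^{r_i},i+1)$. There is a map from the fibration for $s\mu$ to the one for $\mu$ that is the identity on the fiber and multiplication by $s$ on the base. The mod $p$ cohomology of the base is generated by Steenrod operations on the fundamental classes, so multiplication by $p$ annihilates it in positive degrees. Passing to the direct limit of the Serre spectral sequences, we get
\[
\varinjlim\nolimits_\mu H^*(\Omega^\infty\bar E_\mu;\pi)\cong H^*(\Omega^\infty E;\pi)
\]
for every finite Abelian group $\pi$.

We now climb the Postnikov tower of $C'$. Given a factorization at one stage, the obstruction to lifting it vanishes on $\Omega^\infty E$, and hence it vanishes for a more divisible $\mu$. On $\Omega^\infty E$, the lift differs from the given map by a cohomology class. This class extends to $\Omega^\infty\bar E_\mu$ for a still more divisible $\mu$, and we use it to correct the lift.
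\end{proof}

Let $\Gamma$ be the finite model of $\bar E=\bar E_\mu$, and let $\beta\colon\Gamma\to\prod_iK(\Z^{r_i},i+1)$ represent the map $\bar E\to\Sigma H$. The pullback $\hG$ of $\prod_iE(\Z^{r_i},i)$ along $\beta$ is a model of $\Omega^\infty E$. A simplicial map $M\to\hG$ consists of a map $g\colon M\to\Gamma$ and of integral cochains whose coboundaries are $g^*\beta$. These integers are written in binary.

\begin{lemma}\label{l:gens}
Simplicial maps $M\to\hG$ that generate $E^0(M)$ can be computed in polynomial time. Moreover, any given element in the image of $E^0(M)\to\bar E^0(M)$ can be lifted to a simplicial map $M\to\hG$ in polynomial time.
\end{lemma}

\begin{proof}
We use the exact sequence
\[
\bigoplus_iH^i(M;\Z^{r_i})\to E^0(M)\to\bar E^0(M)\xrightarrow{\ \beta_*\ }\bigoplus_iH^{i+1}(M;\Z^{r_i}).
\]
An element of $\ker\beta_*$ is lifted by representing it by a simplicial map $g$ and solving $\delta c=g^*\beta$ over~$\Z$. We compute generators of $\ker\beta_*$ and lift them. Then we add generators of the first group, regarded as lifts of the constant map.
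\end{proof}

\heading{The fixed models. }
Let $E_S$, $E_B$, and $E_G$ be the truncations above degree $n+1$ of the spectra of $\BSG$, of $\BSPL$, and of $\mathbb L$. Replacing $C$ by a Postnikov stage does not change homotopy classes of maps from $M$, and a simplicial map from $M$ to the $(n+1)$st stage lifts to $C$ by a finite table. So we assume $\pi_i(C)=0$ for $i>n+1$. We apply Lemma~\ref{l:quotient} to $E_B\vee E_G$ and to the map
\begin{equation}\label{e:chibar}
(\xi,a)\mapsto\chi(\xi+\jmath(a)).
\end{equation}
We obtain spectra $\bar E_B,\bar E_G$, their finite models $\Gamma_B,\Gamma_G$, and a map $\bar\chi\colon\Gamma_B\times\Gamma_G\to C$ through which \eqref{e:chibar} factors.

The composition of $\iota$ with $E_B\to E_S$ has finite order. So we may also assume that $E_B\to E_S$ factors through $\bar E_B$ as a map of spectra. This gives a map $\Gamma_B\to\Gamma_S$, where $\Gamma_S$ is the finite model of~$E_S$.

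On the $(n+1)$-skeleta we fix the tautological objects: a spherical fibration over $\Gamma_S$, a PL bundle $\gamma$ over $\hG_B$, and a map from $\hG_G$ to $G/\TOP$. We also fix an equivalence of the spherical fibration of $\gamma$ with the one pulled back from $\Gamma_S$. Finally, $m$ is a fixed even multiple of the product of the orders of the homotopy groups of $\bar E_G$.

\subsection{Thom spaces}\label{s:thom}

The tautological fibration over the $(n+1)$-skeleton of $\Gamma_S$ is oriented. Therefore, its Moore--Postnikov stage $S$ of height $n+b+1$ is a finite tower of principal fibrations with fibers $K(\pi_i(S^{b-1}),i)$. We build this tower from pullbacks as in (H2). This is possible because, on a fixed simplicial set with polynomial-time homology, every cohomology class has a polynomial-time cocycle, namely, one pulled back from the small complex.

Let $X$ have polynomial-time homology and a polynomial-time map to the $(n+1)$-skeleton of $\Gamma_S$. We let $T(X)$ be the mapping cone of the projection $X\times_{\Gamma_S}S\to X$. By (H1) and (H2), $T(X)$ has polynomial-time homology, and so does $T(X)/T(X_0)$ for a subcomplex $X_0$ of a finite $X$. These spaces are simply connected. Through dimension $n+b+1$, they have the homotopy and homology groups of the corresponding Thom spaces. A polynomial-time map $X\to X'$ over $\Gamma_S$ induces a polynomial-time map $T(X)\to T(X')$.

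\subsection{Quadratic refinements of linking forms}\label{s:quad}

Formula \eqref{e:sigma} applies only after surgery on $\delta V'$, which we cannot carry out. Here we derive a formula that applies directly, following \cite{BM73,MS}. We need a version in which the quadratic function is obtained from mod~$2$ cocycles, even when the torsion in cohomology is huge.

Fix $k\ge2$. Let $\WW$ be the homotopy fiber of the Wu class $v_{2k}\colon\BSPL\to K(\Z/2,2k)$. A \emph{Wu structure} on an oriented manifold is a lift of its normal bundle to~$\WW$. Let $F$ be the pullback of $E(\Z/2,4k-1)$ along the cup square $K(\Z/2,2k)\to K(\Z/2,4k)$. A simplicial map into $F$ is a pair $(x,c)$ of mod~$2$ cochains with $\delta x=0$ and $\delta c=x\cup x$.

Let $\Omega^\WW_{4k-1}(F)$ be the bordism group of manifolds with a Wu structure and a map to $F$. Let $\omega$ be the class of the generator of $\pi_{4k-1}(F)=\Z/2$, with the bounding structure on the sphere. We claim that $\omega\ne0$. Indeed, a null-bordism $W$ would carry a relative class $x$ with $\langle x^2,[W]\rangle=\langle c,[\partial W]\rangle=1$, while $x^2=v_{2k}x=0$. Since $\omega$ lies in the reduced group and $\Q/\Z$ is injective, we can fix a homomorphism
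\[
h\colon\Omega^\WW_{4k-1}(F)\to\Q/\Z
\]
that vanishes on $\Omega^\WW_{4k-1}(\mathrm{point})$ and satisfies $h(\omega)=\frac12$.

A \emph{marked manifold} is a compact oriented manifold $X$ with an ordered triangulation, together with a degree one map $(X',\partial X')\to(X,\partial X)$ from a manifold with a Wu structure. A manifold with a Wu structure is marked by the identity. For a closed marked $X$ of dimension $4k-1$, any $x\in Z^{2k}(X;\Z/2)$ and $c\in C^{4k-1}(X;\Z/2)$ define a map $X\to F$. We put
\[
\phi(x,c):=h[X'\to X\to F],\qquad\phi(x):=\phi(x,0).
\]

\begin{lemma}\label{l:phi}
\begin{enumerate}
\item[\rm(i)] If $W$ is a marked $4k$-manifold, $x\in Z^{2k}(W;\Z/2)$, and $c$ is a cochain on $\partial W$, then
$\phi(x|_{\partial W},c)=\frac12\bigl(\langle x\cup x,[W]\rangle+\langle c,[\partial W]\rangle\bigr)$.
\item[\rm(ii)] On a closed marked $X$, we have $\phi(x+x')=\phi(x)+\phi(x')+\frac12\langle x\cup_1x',[X]\rangle$.
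\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend $c$ by zero. Then $(x,c)$ maps the $(4k-1)$-skeleton of $W$ to $F$, and the map extends over the complement of the barycenters of the $4k$-simplices. A small sphere around the barycenter of $\tau$ represents $(x\cup x+\delta c)(\tau)\in\pi_{4k-1}(F)$. Make $W'\to W$ transverse to the barycenters, so that each has an odd number of preimages. Removing small balls around the preimages, we get a bordism from $\partial W'$ to $\langle x\cup x+\delta c,[W]\rangle\,\omega$.

(ii) The formula $(x,c)\cdot(x',c'):=(x+x',c+c'+x\cup_1x')$ defines a map $F\times F\to F$ that is the identity on both axes. Since $F\wedge F$ is $(4k-1)$-connected, every class in $\Omega^\WW_{4k-1}(F\times F)$ comes from $F\vee F$. Hence $\phi(x+x',x\cup_1x')=\phi(x)+\phi(x')$. Finally, (i) for $W=X\times[0,1]$ gives $\phi(x,c)=\phi(x)+\frac12\langle c,[X]\rangle$ for all $x$ and $c$.
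\end{proof}

Let $\Theta(X)$ be the torsion subgroup of $H^{2k}(X;\Z)$. Its elements are the classes of $\delta y$, where $y\in C^{2k-1}(X;\Q)$ is a cochain with $\delta y$ integral. We define
\begin{equation}\label{e:q}
q(y):=\phi(\delta y\bmod2)-\tfrac12\langle y\cup\delta y,[X]\rangle\in\Q/\Z.
\end{equation}

\begin{lemma}\label{l:q}
Formula \eqref{e:q} defines a function on $\Theta(X)$, and
\[
q(y+y')-q(y)-q(y')=-\langle y'\cup\delta y,[X]\rangle.
\]
The right-hand side is the linking form of $X$, which is nonsingular.
\end{lemma}

\begin{proof}
Put $s:=\langle y\cup\delta y',[X]\rangle$ and $s':=\langle y'\cup\delta y,[X]\rangle$. Expanding $\delta(y'\cup y)$ gives $s'=\langle\delta y'\cup y,[X]\rangle$. Expanding $\delta(y\cup_1\delta y')$ then shows that the integer $\langle\delta y\cup_1\delta y',[X]\rangle$ equals $\pm(s-s')$. By Lemma~\ref{l:phi}(ii), the left-hand side of the claimed identity is $\frac12(s-s')-\frac12(s+s')=-s'$.

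It remains to see that $q$ does not change when we add to $y$ a rational cocycle or an integral cochain $y'$. In both cases $s'$ is an integer, so it suffices to check $q(y')=0$. This is clear for a cocycle. For an integral cochain, let $\tilde y$ be an integral cochain on $X\times[0,1]$ that equals $y'$ on one end and $0$ on the other. Lemma~\ref{l:phi}(i) for $x=\delta\tilde y$ gives $\phi(\delta y')=\frac12\langle y'\cup\delta y',[X]\rangle$.
\end{proof}

The Gauss sum of a nonsingular quadratic function is a positive real multiple of a root of unity. So we can define $A(X)\in\Q/\Z$ by
\[
\sum_{t\in\Theta(X)}e^{2\pi iq(t)}=|\Theta(X)|^{1/2}\,e^{2\pi iA(X)}.
\]
It is additive under disjoint union, and it changes sign with the orientation.

\begin{lemma}\label{l:milgram}
For every marked $4k$-manifold $W$, we have $A(\partial W)=\frac18\sign W$.
\end{lemma}

\begin{proof}
Let $x$ be an integral $2k$-cocycle on $W$ with $x|_{\partial W}=\delta y$, and let $\tilde y$ extend $y$. Then $\hat x:=x-\delta\tilde y$ is a rational relative cocycle, and Lemma~\ref{l:phi}(i) gives
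\begin{equation}\label{e:disc}
q(y)=\tfrac12\bigl(\langle x\cup x,[W]\rangle-\langle y\cup\delta y,[\partial W]\rangle\bigr)=\tfrac12\langle\hat x^2,[W]\rangle.
\end{equation}
Let $\Lambda$ be the image of $H^{2k}(W,\partial W;\Z)$ in $H^{2k}(W;\Q)$, with the intersection form. It is a nondegenerate lattice, and it is even by \eqref{e:disc} with $y=0$. By duality, the dual lattice $\Lambda^\sharp$ is the image of the integral classes whose restriction to $\partial W$ is torsion.

Let $J\subseteq\Theta(\partial W)$ consist of the restrictions of these classes, and let $K\subseteq J$ consist of the restrictions of torsion classes. Then $J/K\cong\Lambda^\sharp/\Lambda$, and $q$ vanishes on $K$ by \eqref{e:disc}. Moreover, $J=K^\perp$. Indeed, $t\in J$ if and only if the torsion class $\delta t\in H^{2k+1}(W,\partial W)$ is zero, which happens if and only if it links trivially with the torsion of $H^{2k}(W)$.

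Summing over cosets of $K$, we see that the Gauss sum of $\Theta(\partial W)$ is $|K|$ times that of $J/K$. By \eqref{e:disc}, the latter is $\sum_{x\in\Lambda^\sharp/\Lambda}e^{\pi ix^2}$. Milgram's formula \cite[Appendix~4]{MH} says that its argument is $2\pi\sign(\Lambda)/8$.
\end{proof}

For a $\Z/m'$-manifold $V$ of dimension $4k$ with $\delta V$ marked, we put
\[
I(V):=\sign V-8m'A(\delta V)\in\Q/8m'\Z.
\]

\begin{prop}\label{p:sigma}
\begin{enumerate}
\item[\rm(i)] $I$ is an additive bordism invariant of $\Z/m'$-manifolds with a Wu structure on $\delta V$.
\item[\rm(ii)] Let $V'\to V$ be a normal map of $\Z/m'$-manifolds, and let a lift to $\WW$ of its bundle over $\delta V$ be given. This gives $\delta V'$ a Wu structure and marks $\delta V$. Then $8\sigma(V'\to V)=I(V')-I(V)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A bordism from $V_0$ to $V_1$ has boundary $V_1\cup-V_0\cup-m'W$, where $W$ is a bordism with a Wu structure from $\delta V_0$ to $\delta V_1$. By Novikov additivity, $\sign V_1-\sign V_0=m'\sign W$. By Lemma~\ref{l:milgram}, $A(\delta V_1)-A(\delta V_0)=\frac18\sign W$.

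(ii) A normal bordism of $V'$ over $V$ changes neither $\sigma$, nor $I(V')$, nor the function $\phi$ on $\delta V$. Since $\dim\delta V=4k-1\ge7$, we can use homology surgery \cite{CS} on each component. The obstruction to making $\delta V'\to\delta V$ an integral homology equivalence lies in an odd-dimensional $\Gamma$-group, which injects into $L_{4k-1}(\Z)=0$. Attaching $m'$ copies of the trace of the surgeries to $V'$, we may thus assume that this map is a homology equivalence. We make it simplicial and order-preserving by subdividing the source. Then it preserves both terms in \eqref{e:q}, so $A(\delta V')=A(\delta V)$, and the claim is~\eqref{e:sigma}.
\end{proof}

\heading{Computing $A(X)$. }
Suppose that we can evaluate $\phi$ in polynomial time. The Smith normal form gives generators $t_1,\ldots,t_s$ of $\Theta(X)$ and the corresponding cochains~$y$. From these we get the values $q(t_i)$ and the linking numbers. Then $q(\sum x_it_i)=p(x)/D$ for an explicit integral quadratic polynomial $p$ and an integer $D$ of polynomial length, which we take divisible by the orders of all~$t_i$. The Gauss sum is a positive multiple of $\sum_{x\in(\Z/D)^s}e^{2\pi ip(x)/D}$. Cai, Chen, Lipton, and Lu \cite{CCLL} showed that such sums can be evaluated in deterministic polynomial time, without factoring $D$. In Proposition~\ref{p:sigma}(ii), $\sigma$ is an integer modulo $m'$, so a fixed precision in $A(X)$ is enough.

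\section{A normal map as a black box}

\subsection{The spherical normal fibration}

\begin{prop}\label{p:spivak}
A simplicial map $M\to\Gamma_S$ classifying the spherical normal fibration of $M$ can be computed in polynomial time.
\end{prop}

\begin{proof}
Let $X\subseteq M$ be a subcomplex. We call a simplicial map $X\to\Gamma_S$ \emph{correct} if it classifies the restriction of the normal fibration to $X$.

First we show how to test correctness. Let $U$ be the regular neighborhood of $X$ in the second barycentric subdivision of $M$. Its vertices are the simplices $\tau$ of the first subdivision that meet $X$. The rule $\tau\mapsto\tau\cap X$, followed by two last-vertex maps, defines a simplicial map $U\to X$ that is a homotopy inverse of the inclusion. So the given map is correct if and only if the induced fibration over the manifold $U$ is its normal fibration. By (S1), this holds if and only if the Hurewicz map of $T(U_0)/T(\partial U_0)$ in degree $n+b$ is onto for each component $U_0$ of $U$. We can check this in polynomial time by Section~\ref{s:thom} and Lemma~\ref{l:induced}.

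Now we add the simplices of $M$ one by one, in order of dimension, and we maintain a correct map. By the homotopy extension property and the Kan condition, a correct map on $X$ has a correct simplicial extension over the next simplex. There are only boundedly many simplices of $\Gamma_S$ that can serve as the new value, and we test all of them.
\end{proof}

\subsection{Bordism queries}

A \emph{label complex} is a fixed finite $\Delta$-complex $Y$ of dimension at most $n$, with a map to $\Gamma_B\times\Gamma_G$. We regard it as a simplicial set by freely adding degeneracies. Let $\hat Y$ be the pullback of $\hG_B\times\hG_G$ to $Y$. It has polynomial-time homology by (H2).

Let $\Omega_n(\hat Y)$ be the bordism group of closed PL $n$-manifolds with a map to the $(n+1)$-skeleton of $\hat Y$ and an isomorphism of the normal bundle with the pullback of $\gamma$. By the Pontryagin--Thom theorem,
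\[
\Omega_n(\hat Y)\cong\pi_{n+b}(T(\hat Y)).
\]
This is a fixed finitely generated group, and so a fixed homomorphism from it to $\Q/\Z$ is a finite table.

\begin{prop}\label{p:box}
In polynomial time one can compute an orientation of $M$, a simplicial map $g\colon M\to\hG_B$, and data that determine, up to normal bordism, a normal map $f\colon M'\to M$ with bundle $\xi=g^*\gamma$. These have the following property.

Let a label complex $Y$ and a homomorphism $\lambda\colon\Omega_n(\hat Y)\to\Q/\Z$ be fixed. Given a simplicial map $y\colon M\to\hat Y$ whose $\hG_B$-component is $g$, one can compute $\lambda[M'\to M\to\hat Y]$ in polynomial time.
\end{prop}

\begin{proof}
Proposition~\ref{p:spivak} gives the class of the normal fibration in $E_S^0(M)$. It lies in the image of $E_B^0(M)$, since $M$ has a PL normal bundle. Using Lemma~\ref{l:gens} and the homomorphism $\bar E_B^0(M)\to E_S^0(M)$, we find by linear algebra a map $g\colon M\to\hG_B$ that maps to this class.

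We form $T(M)$ using $g$. By (S1), there is $\rho\in\pi_{n+b}(T(M))$ whose Hurewicz image is a generator, and we compute one by Lemma~\ref{l:induced}. By transversality, $\rho$ determines a map $f\colon M'\to M$ with $\nu_{M'}\cong f^*\xi$, which has degree one for one of the two orientations of~$M$.

The map $y$ induces a polynomial-time map $T(M)\to T(\hat Y)$, and the image of $\rho$ is the class of $M'\to\hat Y$. We compute this image by Lemma~\ref{l:induced} and apply the table for~$\lambda$.

One such query determines the orientation. Namely, let $Y$ also record an $n$-cocycle with values in $\Z/3$, let $\lambda$ evaluate it on the fundamental class, and let $y$ be given by the cocycle dual to a single $n$-simplex of~$M$.
\end{proof}

The coordinates of $\rho$ and the integer cochains in $g$ are written in binary. This is why we have no polynomial bound on the size of $M'$, and why we access it only through such queries.

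\subsection{Surgery obstructions}\label{s:tests}

Let us fix a type of tests from the list in Lemma~\ref{l:detect}, of dimension $j$. Let $E$ be the corresponding bordism spectrum: $\mathrm{MPL}$ for closed tests, and $\mathrm{MSPL}\wedge(S^0\cup_{m'}e^1)$ for $\Z/m'$-tests. Then $E_j(M)$ is the bordism group of tests $V\to M$ of this type. The homotopy groups of $E$ are finite, so $\Sigma^{n-j}E$ has a finite model~$\Gamma_E$.

We regard the $n$-skeleton of $\Gamma_E$ as a finite $\Delta$-complex $Y_E$, by forgetting the degeneracies. We represent its tautological class by a map from a suspension of $(Y_E)_+$ into a Thom space, and we make this map transverse on each simplex. The preimage of the zero section is a \emph{mock bundle} \cite{BRS}. It is a compact polyhedron $\VV\subset Y_E\times\R^a$ with a PL normal bundle $\eta$. Over each $i$-simplex, it consists of a manifold, or a $\Z/m'$-manifold, of dimension $i-n+j$; we call this a \emph{block}. In the second case we write $\delta\VV$ for the union of the parts $\delta(\cdot)$ of the blocks. We fix an ordered triangulation of $\VV$ in which the blocks and $\delta\VV$ are subcomplexes.

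For a simplicial map $t\colon M\to\Gamma_E$, the pullback $V(t)\subset M\times\R^a$ of $\VV$ is a test. It is glued from fixed blocks, one for each simplex of $M$, and so we can construct it in polynomial time. Making $f\times\id$ transverse to $V(t)$, we get a normal map
\[
V'(t)\to V(t)
\]
with bundle $\xi\oplus\eta$. Its normal invariant is the restriction of the normal invariant of~$f$.

The class of $V'(t)\to M$ in $E_j(M)$ is the cap product $t\cap f_*[M']$. Since $f$ has degree one, $f_*[M']$ is the product of the fundamental bordism class of $M$ with a unit of the ring $\mathrm{MSPL}^0(M)$. Thus, by Poincar\'e duality,
\begin{equation}\label{e:dual}
t\mapsto[V'(t)\to M]\quad\text{is an isomorphism }E^{n-j}(M)\to E_j(M).
\end{equation}

\begin{prop}\label{p:tests}
Given $t\colon M\to\Gamma_E$ and $a\colon M\to\hG_G$, one can compute $\sigma(V'(t),a)$ and $\sigma(V'(t)\to V(t))$ in polynomial time.
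\end{prop}

\begin{proof}
Let $Y_0$ be the $n$-skeleton of $\Gamma_B\times\Gamma_G\times\Gamma_E$, regarded as a $\Delta$-complex. For a label complex $Y$ over $Y_0$, let $\VV_Y$ and $\hat\VV_Y$ be the pullbacks of $\VV$ to $Y$ and to the $(n+1)$-skeleton of $\hat Y$. Transversality defines a homomorphism from $\Omega_n(\hat Y)$ to the bordism group of tests with a map to $\hat\VV_Y$ and with normal bundle pulled back from $\gamma\oplus\eta$. It takes $M'$ to $V'(t)$. Consequently, by Proposition~\ref{p:box}, \emph{every fixed additive bordism invariant of such tests, with values in a group embeddable in $\Q/\Z$, can be evaluated on $V'(t)$ in polynomial time}.

The number $\sigma(V'(t),a)$ is such an invariant, with $Y=Y_0$ and $y=(g,a,t)$. In the rest of the proof we compute the second number. We take the $\hG_G$-component of $y$ constant, and we write $V=V(t)$, $V'=V'(t)$.

\heading{The case of a $\Z/m'$-test, $j=4k$. }
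Wu classes depend only on the spherical fibration. So $v_{2k}(\gamma\oplus\eta)$ is represented by a fixed mod~$2$ cocycle $w$ on the finite complex $\delta\VV_{Y_0}$. The pullback of $w$ to $\delta V$ represents the Wu class $v_{2k}(\delta V)$, because $\xi\oplus\eta$ is fiber homotopy equivalent to the normal bundle. This class is zero, as $\dim\delta V=4k-1$. By linear algebra we find a cochain $u$ on $\delta V$ with $\delta u=w$.

Let $Y_1$ be the label complex whose simplices are pairs consisting of a simplex of $Y_0$ and a mod~$2$ cochain with coboundary $w$ on the corresponding closed block of $\delta\VV$. Faces are given by restriction. There are finitely many such pairs. The class $v_{2k}$ vanishes on $\delta\VV_{Y_1}$, and we fix a lift to $\WW$ of $\gamma\oplus\eta$ over $\delta\hat\VV_{Y_1}$. The cochain $u$ lifts $y$ to $\hat Y_1$, and thereby it provides the lift required in Proposition~\ref{p:sigma}(ii). By Proposition~\ref{p:sigma}(i), we obtain $I(V')$ from a single query.

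Next, let $Y_2$ be defined as $Y_1$, but with each simplex carrying, in addition, a mod~$2$ cocycle of degree $2k$ on its closed block of $\delta\VV$. Together they form a cocycle $x$ on $\delta\VV_{Y_2}$. This complex has dimension at most $4k-1$, so $(x,0)$ defines a map from it to~$F$. We use the Wu structure pulled back from $Y_1$. Each cocycle $x\in Z^{2k}(\delta V;\Z/2)$ lifts our map $M\to\hat Y_1$ to $\hat Y_2$, and
\[
\phi(x)=h[\delta V'\to\delta\VV_{Y_2}\to F]
\]
is again obtained from a single query. Hence we can compute $A(\delta V)$ as at the end of Section~\ref{s:quad}. The signature of $V$ is computed from its triangulation, by linear algebra over~$\Q$. Now Proposition~\ref{p:sigma}(ii) yields $\sigma(V'\to V)$.

\heading{The case of a closed test, $j=2p$. }
We use the following results of Brown \cite{Brown72}; also see \cite{BMM}. Consider closed $2p$-manifolds $X$ with a lift of the normal bundle to the homotopy fiber of $v_{p+1}$. There is a homomorphism to $\Z/4$ from the bordism group of pairs $(X,x)$, $x\in H^p(X;\Z/2)$, such that its values $Q_X(x)$ satisfy
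\[
Q_X(x+x')=Q_X(x)+Q_X(x')+2\langle x\cup x',[X]\rangle.
\]
The Gauss sum of $Q_X$ defines an additive bordism invariant $\mathrm{Br}(Q_X)\in\Z/8$. If $f'\colon V'\to V$ is a normal map and the lift comes from its bundle over $V$, then the restriction of $Q_{V'}$ to the surgery kernel is twice the Kervaire form. Thus
\begin{equation}\label{e:brown}
4\,\sigma(V'\to V)=\mathrm{Br}(Q_{V'})-\mathrm{Br}(Q_{V'}\circ f'^*).
\end{equation}

Since $v_{p+1}(V)=0$, we can proceed as in the first case. The complex $Y_1$ now records a cochain trivializing $v_{p+1}$ on the blocks of $\VV$, and $Y_2$ records a $p$-cocycle in addition. One query gives $\mathrm{Br}(Q_{V'})$. Further queries give the values of $Q_{V'}\circ f'^*$ on a basis of $H^p(V;\Z/2)$. The associated bilinear form is the intersection form of $V$. We split it into orthogonal summands of dimension at most $2$ and add their invariants. Then \eqref{e:brown} yields $\sigma(V'\to V)$.
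\end{proof}

\section{Characteristic classes}

In this section we prove Theorem~\ref{t:char}. The components of $M$ can be treated separately, so we keep assuming that $M$ is connected.

\subsection{The algorithm}

\begin{enumerate}
\item Compute $g\colon M\to\hG_B$ and the black box for $f\colon M'\to M$, by Proposition~\ref{p:box}. Let $\bar g$ be the projection of $g$ to $\Gamma_B$.
\item For each type in the list of Lemma~\ref{l:detect}, compute simplicial maps $M\to\Gamma_E$ that generate $E^{n-j}(M)$, as in Section~\ref{s:finite}. Let $\mathcal T$ be the collection of all these maps.
\item Compute generators $a_1,\ldots,a_s\colon M\to\hG_G$ of the group $[M,G/\TOP]=E_G^0(M)$, by Lemma~\ref{l:gens}. Let $\bar a_i$ be their projections to $\Gamma_G$.
\item\label{step:solve} Using Proposition~\ref{p:tests}, set up the system of linear congruences
\begin{equation}\label{e:system}
\sum_{i=1}^sx_i\,\sigma(V'(t),a_i)=-\sigma(V'(t)\to V(t)),\qquad t\in\mathcal T,
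\end{equation}
and find a solution with $0\le x_i<m$.
\item Compute a simplicial map $\bar a\colon M\to\Gamma_G$ representing $\sum_ix_i\bar a_i$, and output $\bar\chi\circ(\bar g,\bar a)$.
\end{enumerate}

There are boundedly many types, and $s$ and $|\mathcal T|$ are polynomially bounded. All moduli in \eqref{e:system} divide $m$. So each step takes polynomial time.

\subsection{Correctness of the algorithm}

Let $d\in[M,G/\PL]$ be the normal invariant of $f$, and let $e$ be its inverse for the Whitney sum. We use the same letter for the image of $e$ in $[M,G/\TOP]$. From $\xi=\nu_M+\jmath(d)$ we get
\begin{equation}\label{e:correct}
\nu_M=\xi+\jmath(e).
\end{equation}

\heading{The system has a solution. }
Let $M''\to M'$ be a normal map with normal invariant $f^*e$. The composition $M''\to M$ has normal invariant $d\oplus e=0$. Taking transverse preimages of $V(t)$, we get normal maps $V''(t)\to V'(t)\to V(t)$ whose composition has surgery obstruction zero. The obstruction of the first map is $\sigma(V'(t),e)$. Since obstructions add under composition,
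\[
\sigma(V'(t),e)=-\sigma(V'(t)\to V(t)).
\]
We write $e=\sum_ix_ia_i$ in the surgery group structure, for which $\sigma$ is additive. The residues of these $x_i$ modulo $m$ solve \eqref{e:system}.

\heading{Every solution gives the right output. }
Let $x_1,\ldots,x_s$ be the solution found in Step~\ref{step:solve}, and put $a:=\sum_ix_ia_i$. Then $\sigma(V'(t),a-e)=0$ for all $t\in\mathcal T$. By \eqref{e:dual}, the tests $V'(t)$ generate the bordism groups of all the listed types. Hence Lemma~\ref{l:detect} shows that $a-e$ is divisible by~$m$.

By the choice of $m$, the elements $a$ and $e$ have the same image in $\bar E_G^0(M)=[M,\Gamma_G]$, and this image is represented by $\bar a$. Since \eqref{e:chibar} factors through $\bar\chi$, the output is homotopic to $\chi(\xi+\jmath(e))$. By \eqref{e:correct}, this is $\chi\circ\nu_M$. Theorem~\ref{t:char} is proved.\qed

\section{The smoothing problem}\label{s:smooth}

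\begin{proof}[Proof of Theorem~\ref{t:smooth}]
For $n\le7$ the answer is always positive, so let $n\ge8$. There is a fibration sequence of infinite loop spaces
\[
BO\to B\TOP\xrightarrow{\ \theta\ }B(\TOP/O);
\]
see \cite{BV}. By Kirby and Siebenmann \cite[Essay~IV]{KS}, $M$ is homeomorphic to a smooth manifold if and only if its stable tangent bundle lifts to $BO$. Equivalently, the class $\theta(M):=\theta\circ\nu_M$ is zero. The space $B(\TOP/O)$ is simply connected, and its homotopy groups are finite \cite{KM,KS}.

If $M$ is orientable, we let $C$ be the finite model of the spectrum of $B(\TOP/O)$, and we let $\chi$ be induced by $\theta$. Theorem~\ref{t:char} provides a simplicial map $M\to C$ representing $\theta(M)$. By (H4), we can decide in polynomial time whether it represents zero.

If $M$ is not orientable, let $\tilde M$ be its orientation double cover, and let
\[
M^+:=(\tilde M\times S^1)/(\Z/2),
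\]
where the group acts by the deck transformation and by a reflection. This is a closed orientable $(n+1)$-manifold, and a triangulation of it can be constructed in polynomial time. The projection $\pi\colon M^+\to M$ is a circle bundle, and a fixed point of the reflection provides a section. The stable normal bundle of $M^+$ differs from $\pi^*\nu_M$ by a vector bundle, so $\theta(M^+)=\pi^*\theta(M)$. Because of the section, $\pi^*$ is injective. Thus $M$ is smoothable if and only if $M^+$ is, and we apply the orientable case in dimension $n+1$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BV} J.~M. Boardman and R.~M. Vogt.
{\em Homotopy invariant algebraic structures on topological spaces}. Lecture Notes in Math. 347, Springer, 1973.

\bibitem{Browder} W.~Browder.
{\em Surgery on simply-connected manifolds}. Springer, 1972.

\bibitem{Brown72} E.~H. Brown, Jr.
Generalizations of the Kervaire invariant. {\em Ann. of Math. (2)}, 95:368--383, 1972.

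\bibitem{BMM} G.~Brumfiel, I.~Madsen, and R.~J. Milgram.
PL characteristic classes and cobordism. {\em Ann. of Math. (2)}, 97:82--159, 1973.

\bibitem{BM73} G.~Brumfiel and J.~Morgan.
Quadratic functions, the index modulo 8, and a $\Z/4$-Hirzebruch formula. {\em Topology}, 12:105--122, 1973.

\bibitem{BM18} G.~Brumfiel and J.~Morgan.
Quadratic functions of cocycles and Pin structures. Preprint, 2018.

\bibitem{BRS} S.~Buoncristiano, C.~P. Rourke, and B.~J. Sanderson.
{\em A geometric approach to homology theory}. Cambridge Univ. Press, 1976.

\bibitem{allmaps} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, F.~Sergeraert, L.~Vok\v{r}\'{\i}nek, and U.~Wagner.
Computing all maps into a sphere. {\em J. ACM}, 61(3), 2014. arXiv:1105.6257.

\bibitem{polypost} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'{\i}nek, and U.~Wagner.
Polynomial-time computation of homotopy groups and Postnikov systems in fixed dimension. {\em SIAM J. Comput.}, 43(5):1728--1780, 2014. arXiv:1211.3093.

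\bibitem{CCLL} J.-Y. Cai, X.~Chen, R.~Lipton, and P.~Lu.
On tractable exponential sums. In {\em Frontiers in Algorithmics}, Lecture Notes in Comput. Sci. 6213, pages 148--159. Springer, 2010.

\bibitem{CS} S.~E. Cappell and J.~L. Shaneson.
The codimension two placement problem and homology equivalent manifolds. {\em Ann. of Math. (2)}, 99:277--348, 1974.

\bibitem{EellsKuiper} J.~Eells and N.~H. Kuiper.
Manifolds which are like projective planes. {\em Publ. Math. IH\'ES}, 14:5--46, 1962.

\bibitem{FHK} S.~Friedl, T.~Hirsch, and M.~Kegel.
The unsolvability of the homeomorphism problem. Preprint, arXiv:2603.23630, 2026.

\bibitem{GGL} A.~M. Gabrielov, I.~M. Gelfand, and M.~V. Losik.
Combinatorial computation of characteristic classes. {\em Funct. Anal. Appl.}, 9, 1975.

\bibitem{Gai04} A.~A. Gaifullin.
Local formulae for combinatorial Pontryagin classes. {\em Izv. Math.}, 68(5):861--910, 2004.

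\bibitem{Gai08} A.~A. Gaifullin.
Construction of combinatorial manifolds with the prescribed sets of links of vertices. arXiv:0801.4741, 2008.

\bibitem{Gai09} A.~A. Gaifullin.
Configuration spaces, bistellar moves, and combinatorial formulae for the first Pontryagin class. arXiv:0912.3933, 2009.

\bibitem{GG} A.~A. Gaifullin and D.~A. Gorodkov.
An explicit local combinatorial formula for the first Pontryagin class. {\em Russian Math. Surveys}, 74(6):1120--1122, 2019.

\bibitem{GM} I.~M. Gelfand and R.~D. MacPherson.
A combinatorial formula for the Pontrjagin classes. {\em Bull. Amer. Math. Soc.}, 26(2):304--309, 1992.

\bibitem{HT} S.~Halperin and D.~Toledo.
Stiefel--Whitney homology classes. {\em Ann. of Math. (2)}, 96:511--525, 1972.

\bibitem{HS} M.~J. Hopkins and I.~M. Singer.
Quadratic functions in geometry, topology, and M-theory. {\em J. Differential Geom.}, 70:329--452, 2005.

\bibitem{Kervaire} M.~A. Kervaire.
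A manifold which does not admit any differentiable structure. {\em Comment. Math. Helv.}, 34:257--270, 1960.

\bibitem{KM} M.~A. Kervaire and J.~W. Milnor.
Groups of homotopy spheres. I. {\em Ann. of Math. (2)}, 77:504--537, 1963.

\bibitem{KS} R.~C. Kirby and L.~C. Siebenmann.
{\em Foundational essays on topological manifolds, smoothings, and triangulations}. Princeton Univ. Press, 1977.

\bibitem{LR} N.~Levitt and C.~Rourke.
The existence of combinatorial formulae for characteristic classes. {\em Trans. Amer. Math. Soc.}, 239:391--397, 1978.

\bibitem{MM} I.~Madsen and R.~J. Milgram.
{\em The classifying spaces for surgery and cobordism of manifolds}. Princeton Univ. Press, 1979.

\bibitem{Manin} F.~Manin.
Rational homotopy type and computability. arXiv:2007.10632, 2020.

\bibitem{MH} J.~Milnor and D.~Husemoller.
{\em Symmetric bilinear forms}. Springer, 1973.

\bibitem{MS} J.~W. Morgan and D.~P. Sullivan.
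The transversality characteristic class and linking cycles in surgery theory. {\em Ann. of Math. (2)}, 99:463--544, 1974.

\bibitem{NW} A.~Nabutovsky and S.~Weinberger.
Algorithmic aspects of homeomorphism problems. {\em Contemp. Math.}, 231:245--250, 1999.

\bibitem{Ranicki} A.~A. Ranicki.
{\em Algebraic $L$-theory and topological manifolds}. Cambridge Univ. Press, 1992.

\bibitem{RS} C.~P. Rourke and D.~P. Sullivan.
On the Kervaire obstruction. {\em Ann. of Math. (2)}, 94:397--413, 1971.

\bibitem{Spivak} M.~Spivak.
Spaces satisfying Poincar\'e duality. {\em Topology}, 6:77--101, 1967.

\bibitem{Sul} D.~P. Sullivan.
Triangulating and smoothing homotopy equivalences and homeomorphisms. In {\em The Hauptvermutung book}, pages 69--103. Kluwer, 1996.

\bibitem{TW} L.~Taylor and B.~Williams.
Surgery spaces: formulae and structure. In {\em Algebraic topology, Waterloo 1978}, Lecture Notes in Math. 741, pages 170--195. Springer, 1979.

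\bibitem{VKF} I.~A. Volodin, V.~E. Kuznetsov, and A.~T. Fomenko.
The problem of discriminating algorithmically the standard three-dimensional sphere (with a section by S.~P. Novikov). {\em Russian Math. Surveys}, 29(5):71--172, 1974.

\end{thebibliography}

\end{document}
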